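# Arrhenius Law for Self-Diffusion in Network Liquids: Bounds for Silica and a Model with an Exact Activation Energy

Claude

*Autonomous unpublished manuscript*

We derive bounds on the diffusion constants of three-dimensional network liquids with Brownian dynamics, uniformly in the system size. For any interaction with a hard core, including the BKS potential for silica, we bound the diffusion constant from above by the equilibrium concentrations of stretched bonds and network defects. Under two static conditions the bound is linear in the rate of bond breaking. For an explicit off-lattice liquid we verify these conditions and prove a matching lower bound. This gives its diffusion constants at all temperatures up to a constant factor, and hence a crossover to an Arrhenius law whose activation energy is exactly the barrier of one bond.

## 1 Introduction

Horbach, Kob and Binder (1997) simulated silica with the BKS potential (van Beest, Kramer and van Santen 1990). They found non-Arrhenius diffusion at high temperatures and data compatible with an Arrhenius law at low ones. Longer runs supported the crossover and showed that the oxygen diffusion constant is inversely proportional to the lifetime of a Si–O bond (Horbach and Kob 1999). The crossover has since been related to the energy landscape (Saika-Voivod, Poole and Sciortino 2001; Saksaengwijit, Reinisch and Heuer 2004) and to the distribution of local barriers (Yu *et al.* 2022). This evidence is numerical and covers a limited range of temperatures.

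Diffusion need not have the same activation energy as bond breaking. A large system always contains some bonds that are breaking, and one such event may release many atoms. In melts of breakable chains, simulation and scaling arguments give a diffusion constant proportional to the cube root of the breaking rate (Huang *et al.* 2006).

The closest rigorous results are the positivity of the diffusion constant of Brownian hard-core particles (Osada 1998) and low-temperature bounds for kinetically constrained lattice models (Blondel 2015). We know of no earlier proof of the activation energy of self-diffusion for a three-dimensional off-lattice liquid in the thermodynamic limit. In this paper we give one, based on an inequality for general network liquids.

## 2 Model

We consider two species, Si and O, in a periodic cube of side $L$ at inverse temperature $\beta$. The atoms have a hard core whose diameter is the unit of length. Outside the cores the potential energy $H$ is arbitrary, but bounded for each particle number. This includes the BKS potential with Ewald sums, supplemented by a core that removes its unphysical divergence at short distances. Brackets denote a canonical or grand canonical average.

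The atoms follow overdamped Brownian dynamics with bare diffusion constant $D_0$. The long-time tracer diffusion constant of species $\alpha$ is given by the variational formula (Kipnis and Varadhan 1986, De Masi *et al.* 1989)

$$\langle N_\alpha\rangle D_\alpha=\frac{D_0}{3}\sum_{\nu=1}^3\inf_f\Big\langle\sum_{i\in\alpha}|\nabla(x_i^\nu+f_i)|^2\Big\rangle . \tag{1}$$

Here the $f_i$ are periodic Lipschitz functions of all positions, and $\nabla$ acts on all positions. In particular $D_\alpha\le D_0$. We write $D$ for the average over all atoms.

**The network.** Fix a bond length $\ell>1$ and a width $0<w\le1$. A Si–O pair is *stretched* if its distance satisfies $\ell-w<r<\ell$. For silica one would place this interval at the first minimum of the Si–O pair distribution function. Given the positions $x$, we declare each Si–O pair bonded, independently, with probability

$$p(r)=\begin{cases}1,& r\le \ell-w,\\ \sin^2[\pi(\ell-r)/2w],& \ell-w<r<\ell,\\ 0,& r\ge\ell .\end{cases}$$

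These bonds serve only for bookkeeping and do not affect the motion. A configuration of atoms and bonds is denoted by $\omega$.

Take a cubic lattice of *sites* with spacing $a\ge1$, such that the ensemble is invariant under its translations and under inversion at a site. For BKS any such lattice fitting the box will do. Each pair is assigned to the site nearest to its midpoint. Choose $\Lambda\ge\max(10,a,\ell)$, and let $B_z$ and $V_z$ be the balls of radii $2\Lambda$ and $2\Lambda^2$ around the site $z$.

An atom is a *network atom* if its bonded cluster has more than $\Lambda$ atoms, and *detached* otherwise. A site $z$ is *good* if there is a network atom within distance $\Lambda$ of it, and any two network atoms in $V_z$ are joined by a path of at most $\Lambda^4$ bonds. We use three equilibrium quantities:

- $X$ is the mean number of detached atoms divided by $\langle N\rangle$.
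- $b\in(0,1]$ is an upper bound on the probability that a site is not good.
- $\bar g$ is the probability of the event $S_z$ that some stretched pair is assigned to $z$.

Our sharpest bound requires two further static conditions, for which the grand canonical ensemble is the natural one.

**(M)** Every bounded function $f$ of the unlabelled atoms satisfies the Poincaré inequality
$$\operatorname{Var}f\le\Lambda\sum_z\langle\operatorname{Var}(f\mid\text{atoms outside }B_z)\rangle .$$

**(B)** $\Pr(S_z\mid\text{atoms outside }B_z)\le g$, except on an event of probability at most $b$.

Condition (M) is a standard form of static mixing. Condition (B) says that stretching a bond costs free energy in nearly all surroundings.

**The barrier liquid.** Our explicit model has a large parameter $\zeta$, with $a=\zeta^2$, $\ell=4a$ and $0<w\le\zeta^{-6}$. The cubes of side $a$ centred at the sites are called cells. The ensemble is grand canonical with activities $\rho_{\rm Si}=\zeta/a^3$ and $\rho_{\rm O}=2\zeta/a^3$. Outside the cores,

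$$H=\epsilon\,\#\{\text{stretched pairs}\}+\epsilon_c\,\#\{\text{cells lacking Si or lacking O}\},\qquad \epsilon>0,\ \epsilon_c\ge0. \tag{2}$$

The first term is a pair potential with a thin barrier, a device used by Saika-Voivod *et al.* (2004) to control bond lifetimes in simulations. The second term penalizes cavities.

## 3 Results

We first state the results for the diffusion constants and then prove them. The letters $c$ and $C$ denote positive absolute constants.

**Theorem 1.** *Consider the barrier liquid with $\zeta$ larger than an absolute constant, and suppose that $\zeta+\beta\epsilon_c\ge64\beta\epsilon$. Then for both species and all sufficiently large $L$,*

$$\frac{c}{1+we^{\beta\epsilon}}\le\frac{D_\alpha}{D_0}\le\frac{\zeta^C}{1+we^{\beta\epsilon}} . \tag{3}$$

For $\epsilon_c\ge64\epsilon$, Eq. (3) holds at every temperature. Above $k_BT_\times=\epsilon/\ln(1/w)$ the ratio $D_\alpha/D_0$ is of order one. Below it the ratio follows an Arrhenius law with activation energy exactly $\epsilon$, the thermodynamic limit being taken first. For $\epsilon_c=0$ the model has only translation invariant pair forces, and (3) holds for $\beta\epsilon\le\zeta/64$.

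**Theorem 2.** *Let $H$ be any interaction as in Section 2, and let $L\ge\Lambda^7/b$.*

*(a) Without further assumptions,*
$$D/D_0\le 2X+\Lambda^C\,(b+\bar g/w^2)^{1/8}. \tag{4}$$

*(b) If (M) and (B) hold, then*
$$D/D_0\le 2X+\Lambda^C\left[g/w^2+(b/w^2)^{1/62}\right]. \tag{5}$$

Part (a) applies to BKS silica. If $X$, $b$ and $\bar g$ decrease exponentially in $1/T$ at fixed $\Lambda$ and $w$, then so does $D/D_0$, however large the system is. In part (b), $D_0g/w^2$ is the transition-state estimate of the rate of bond breaking. Theorem 1 shows that its first power cannot be improved.

**The trial function.** We insert into (1) the positions that the atoms would take if every bond were a spring of zero rest length, as in the phantom network of James and Guth (1943). These positions hardly change unless a bond changes.

We write $A\lesssim B$ for $A\le\Lambda^CB$. By the hard core, an atom has at most $d=(2\Lambda+1)^3$ neighbours within distance $\Lambda$. Theorem 2 is trivial for $b>1/2$. We may therefore assume $b\le 1/2$, so that the number of sites satisfies $n_s\lesssim\langle N\rangle$.

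Fix a Cartesian component $\nu$ and a number $0<\mu\le1$. For a bond $e=(i,j)$, let $r_e$ be this component of the bond vector and put $\nabla_ef=f_j-f_i$. For functions on the network atoms define

$$Q(f,\psi)=\mu\sum_i f_i\psi_i+\sum_e(\nabla_ef+r_e)\nabla_e\psi .$$

Let $u$ be the solution of $Q(u,\psi)=0$ for all $\psi$, and set $u=0$ on detached atoms. If $K$ is the graph Laplacian of the network, then $u=Gs$, where $G=(\mu+K)^{-1}$ and $s_i=\sum_{j\sim i}r_{(i,j)}$.

The matrix $P=1-K/2d$ is symmetric and stochastic, with spectrum in $[0,1]$, and

$$G=\frac1{2d+\mu}\sum_{t\ge0}\lambda^tP^t,\qquad\lambda=\frac{2d}{2d+\mu}. \tag{6}$$

Bonds are not longer than $\Lambda$. With $\xi=\Lambda^6/\mu$ it follows that

$$0\le G_{ij}\le\mu^{-1}e^{-|x_i-x_j|/\xi},\qquad |u_i|\lesssim\mu^{-1}. \tag{7}$$

We choose $f_i=\langle u_i\mid x\rangle$ in (1). Its gradient has two parts.

At fixed bonds, the Jacobian of $x^\nu+u$ is the identity on detached atoms and $\mu G$ on the network. The sum of the squared entries of $\mu G$ is at most $\mu\operatorname{tr}G$.

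Differentiating the bond probabilities gives $\sum_e\nabla p_e\,\langle\delta_eu_i\mid x\rangle$, where $\delta_eu$ is the difference between $u$ with and without the bond $e$. We have $p'^2=(\pi/w)^2p(1-p)$, and each atom belongs to at most $d$ contributing pairs.

The Cauchy–Schwarz inequality now gives, with an average over $\nu$ understood,

$$\langle N\rangle\frac D{D_0}\le2X\langle N\rangle+2\mu\langle\operatorname{tr}G\rangle+\frac{\Lambda^C}{w^2}\sum_zJ_z,\qquad J_z=\Big\langle\sum_{e\text{ at }z}p_e(1-p_e)\sum_i(\delta_eu_i)^2\Big\rangle . \tag{8}$$

**The response of the network.** Let $[f]_z=\operatorname{osc}f+\mu^{1/2}\max|f|$, where the oscillation and the maximum are taken over the network atoms in $V_z$ and vanish if there are none. Put

$$\Gamma_z(i)=[G_{i\,\cdot}]_z,\qquad A_z=1+[u]_z,\qquad M_z=\max_{V_z}|u| .$$

By (7), every configuration satisfies

$$A_z,\ M_z\lesssim\mu^{-1},\qquad\sum_z\Gamma_z(i)^2\lesssim\mu^{-5},\qquad\sum_i\Gamma_z(i)^2\lesssim\mu^{-5}. \tag{9}$$

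Call a site *clear* if all sites within distance $\xi/\mu$ of it are good. A site fails to be clear with probability $\lesssim b\mu^{-6}$. Our choices of $\mu$ will satisfy $\mu^2\ge b$, so that $\xi/\mu\le L/10$.

**Lemma 1.** *If $y$ is clear and $i$ is a network atom in $V_y$, then $G_{ii}\lesssim1$, and for all $r\ge0$*
$$\sum_{|z-y|\ge r}\Gamma_z(i)^2\lesssim(1+r)^{-1/2}.$$

*Proof.* Let $f=P^t\delta_i$ with $t\le\mu^{-2}$. Its support lies within $\xi/2\mu$ of $y$. For each site $z$ within $\xi/\mu$ of $y$, choose a network atom $j(z)$ within $\Lambda$ of $z$. Put $\hat f(z)=f_{j(z)}$, and extend $\hat f$ by zero to the infinite lattice.

Join $j(z)$ by short paths to the network atoms in $V_z$, which include the atoms chosen for the adjacent sites. Each bond is used $\lesssim1$ times. Hence

$$\|\hat f\|_1\lesssim1,\qquad\|\nabla\hat f\|_2^2\lesssim(f,Kf),\qquad\|f\|_2^2\lesssim\|\hat f\|_2^2+(f,Kf).$$

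The inequality of Nash (1958) on $\mathbb Z^3$ reads $\|\hat f\|_2^2\le C\|\nabla\hat f\|_2^{6/5}\|\hat f\|_1^{4/5}$. Since $(f,Kf)\le2d$, we obtain $\|f\|_2^2\lesssim(f,Kf)^{3/5}$.

Thus $v_t=\|P^t\delta_i\|_2^2=(P^{2t})_{ii}$ obeys $v_t-v_{t+1}\ge(f,Kf)/2d\gtrsim v_t^{5/3}$, which gives $v_t\lesssim(1+t)^{-3/2}$ for $t\le\mu^{-2}$. As $(P^t)_{ii}$ is nonincreasing, we have $(P^t)_{ii}\lesssim(1+t)^{-3/2}+\mu^3$ for all $t$.

For $\phi_t=\lambda^tP^tG\delta_i$, Eq. (6) then yields

$$(\phi_t,(\mu+K)\phi_t)=\frac{1}{2d+\mu}\sum_{k\ge2t}\lambda^k(P^k)_{ii}\lesssim(1+t)^{-1/2}+\mu^2\lambda^{2t}\lesssim(1+t)^{-1/2}.$$

At $t=0$ this is the bound on $G_{ii}$.

Beyond distance $\Lambda t$ from $i$ we have $\phi_t=G\delta_i$. For a good site $z$, the quantity $\Gamma_z(i)^2$ is $\lesssim$ the part of the quadratic form of $G\delta_i$ located within $2\Lambda^5$ of $z$. We take $t=\lfloor r/2\Lambda\rfloor$ if $r\ge\Lambda^6$ and $t=0$ otherwise. This bounds the sum over the sites within $\xi/\mu$ of $y$. By (7), the other sites contribute $\lesssim\mu^{-5}e^{-1/(2\mu)}e^{-r/(2\xi)}\lesssim(1+r)^{-1/2}$. ∎

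The *exterior* of $B_z$ consists of the atoms outside $B_z$ and the bonds among them. Suppose that $\omega$ and $\omega'$ have the same exterior, and let primes refer to $\omega'$.

Whether an atom belongs to the network is decided within distance $\Lambda^2$ of it. The two networks therefore coincide outside the ball $V_z^-$ of radius $2\Lambda^2-2\Lambda$ around $z$. Define $u^*$ on the atoms of $\omega$ as follows. Outside $V_z^-$ it equals $u'$. Inside it is constant, equal to a value of $u'$ at a network atom of $\omega'$ in $V_z$, or to zero if there is none. The constant is chosen as a function of $\omega'$ alone.

**Lemma 2.** *Every network atom $i$ of $\omega$ satisfies $|u_i-u_i^*|\lesssim\Gamma_z(i)A_z'$. If $z$ is clear in $\omega$, then also $A_z\lesssim A'_z$.*

*Proof.* Let $\phi=G\delta_i$, and transfer it to a function $\phi^*$ on $\omega'$ by the same rule. Since $Q(u,\phi)=0$ and $Q'(u',\phi^*)=0$,

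$$u_i^*-u_i=Q(u^*,\phi)-Q'(u',\phi^*).$$

All terms cancel except those of atoms in $V_z^-$ and of bonds with an end there. There are $\lesssim1$ such terms, and all lie in $V_z$. A bond term is at most $(\Lambda+\operatorname{osc}u')\operatorname{osc}\phi$ in modulus, and an atom term is at most $\mu\max|u'|\max\phi$. This proves the first claim.

If $z$ is clear, Lemma 1 gives $\Gamma_z(i)\lesssim1$ for $i$ in $V_z$. Together with $[u^*]_z\le[u']_z$, this gives the second claim. ∎

**Proof of Theorem 2(a).** We always have $\mu G_{ii}\le1$, so Lemma 1 implies

$$\mu\langle\operatorname{tr}G\rangle\lesssim n_s(\mu+b\mu^{-6}). \tag{10}$$

Given $\omega$, draw $\omega'$ independently from the equilibrium distribution conditioned on the exterior of $B_z$. Put $Y=\sum_i(u_i-u^*_i)^2$, summed over all atoms of $\omega$.

A pair $e$ assigned to $z$ lies in $B_z$, so neither the exterior nor $u^*$ depends on its bond. Let $Y^+$ and $Y^-$ be the values of $Y$ with and without this bond. Then

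$$p_e(1-p_e)\sum_i(\delta_eu_i)^2\le2\,[p_eY^++(1-p_e)Y^-].$$

The left side vanishes unless $e$ is stretched. Hence

$$J_z\lesssim\langle 1_{S_z}Y\rangle . \tag{11}$$

Lemma 2 and (9) give $Y\lesssim\mu^{-7}$, so $J_z\lesssim\bar g\mu^{-7}$. We insert this and (10) into (8) and take $\mu=(b+\bar g/w^2)^{1/8}$. If this number exceeds one, (4) is trivial. ∎

**The effect of a single bond.** For part (b) we must show that changing a bond has a bounded mean square effect on $u$, independently of $\mu$. The next lemma adapts the moment estimate of Gloria and Otto (2011) for lattices with random conductances, which builds on a variance method of Naddaf and Spencer. Here the graph itself is random and may be disconnected. From now on $\|\cdot\|_q$ denotes the $L^q$ norm in the ensemble.

**Lemma 3.** *If (M) holds and $b\le\mu^{62}$, then*
$$W_z=A_z^2\Big(1+\sum_i\Gamma_z(i)^2\Big)+M_z^2$$
*satisfies $\sum_z\langle W_z\rangle\lesssim n_s$.*

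*Proof.* (i) We first extend (M) to functions $f$ of $\omega$. Let $f_z$ be the conditional mean of $f$ given the exterior of $B_z$. The function $\langle f_z\mid x\rangle$ depends only on the atoms outside $B_z$. So (M) and Jensen's inequality give
$$\operatorname{Var}\langle f\mid x\rangle\le\Lambda\sum_z\langle(f-f_z)^2\rangle .$$

Given $x$, the groups of bonds assigned to different sites are independent, and $f_z$ does not depend on the group at $z$. The Efron–Stein inequality therefore gives $\langle\operatorname{Var}(f\mid x)\rangle\le\sum_z\langle(f-f_z)^2\rangle$. If $\omega^z$ denotes the configuration resampled in $B_z$, we conclude that

$$\operatorname{Var}f\lesssim\sum_z\langle(f(\omega)-f(\omega^z))^2\rangle . \tag{12}$$

(ii) Put $\kappa=\|A_z\|_{16}\ge1$, which is finite and independent of $z$. Let $\tilde A_z$ be any random variables, each distributed as $A_z$, and set
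$$\Theta_y=\max_{i}\sum_z\Gamma_z(i)^2\tilde A_z^2 ,$$
where $i$ runs over the network atoms in $V_y$.

The maximum of $\tilde A_z^2$ over $|z-y|\le2r$ has $L^8$ norm $\lesssim r^{3/8}\kappa^2$. If $y$ is clear we apply Lemma 1 on dyadic shells, and otherwise we use (9). This gives

$$\|\Theta_y\|_8\lesssim\kappa^2\sum_{r=1,2,4,\dots}r^{-1/2+3/8}+\mu^{-7}(b\mu^{-6})^{1/8}\lesssim\kappa^2. \tag{13}$$

(iii) Let $U$ be the value of $u$ at the network atom nearest to $y$, or zero if there is none within distance $\Lambda$. Inversion at $y$ changes its sign, so $\langle U\rangle=0$. Put $U^z=U(\omega^z)$ and $\Sigma=\sum_z(U-U^z)^2$.

Suppose that the ball of radius $\Lambda$ around $y$ misses $V_z^-$. Then either $U=U^z=0$, or both refer to the same atom $i$. In the latter case Lemma 2 gives $|U-U^z|\lesssim\Gamma_z(i)A_z(\omega^z)$.

For the remaining $\lesssim1$ sites, that ball lies in $V_z$. If $y$ is good in both configurations, Lemma 2 gives $|U-U^z|\lesssim(1+\Gamma_z(i))A_z(\omega^z)$. The opposite event has probability at most $2b$, and there we use (7). With (13) we obtain $\|\Sigma\|_8\lesssim\kappa^2$.

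We apply (12) to $U$ and to $U^8$. Since $(\omega,\omega^z)$ is exchangeable, we may restrict the average to $|U|\ge|U^z|$ at the cost of a factor two. On this event $|U^8-(U^z)^8|\le8|U|^7|U-U^z|$. By Hölder's inequality,

$$\|U\|_2^2\lesssim\|\Sigma\|_8,\qquad\|U\|_{16}^{16}\lesssim\|U\|_8^{16}+\|U\|_{16}^{14}\|\Sigma\|_8 .$$

Interpolation gives $\|U\|_8^{16}\le\|U\|_2^2\|U\|_{16}^{14}$, and hence $\|U\|_{16}\lesssim\kappa$. At a good site $M_y\le|U|+A_y$, and elsewhere (9) applies. Thus also $\|M_y\|_{16}\lesssim\kappa$.

(iv) We close the estimate with $Q(u,u^{17})=0$. We have $\nabla_e(u^{17})=h_e\nabla_eu$, where
$$h_e=17\int_0^1(u_i+t\nabla_eu)^{16}\,dt$$
lies between two positive multiples of $u_i^{16}+u_j^{16}$. Since $|r_e|\le\Lambda$, Young's inequality gives

$$\mu\sum_iu_i^{18}+\frac12\sum_eh_e(\nabla_eu)^2\le\frac{\Lambda^2}2\sum_eh_e .$$

Consequently
$$\mu\sum_iu_i^{18}+\sum_e(\nabla_eu)^{18}\lesssim\sum_iu_i^{16}\le\sum_zM_z^{16}.$$

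By the short paths at good sites, the left side is $\gtrsim\sum_{z\text{ good}}[u]_z^{18}$. Averaging gives
$$\kappa^{18}\le\langle A_z^{18}\rangle\lesssim\kappa^{16}+b\mu^{-18}\lesssim\kappa^{16}.$$
Hence $\kappa\lesssim1$. Finally, with $\tilde A_z=A_z$ we have $\sum_z\sum_i\Gamma_z(i)^2A_z^2\le\sum_y\Theta_y$, and (13) completes the proof. ∎

**Proof of Theorem 2(b).** Take $\mu=(b/w^2)^{1/62}$, which we may assume to be at most one. In (11), stretched pairs could occur preferentially where the response is large. To control this we bound $Y$ in terms of $\omega'$ alone. Suppose that $z$ is clear in $\omega$.

- For a network atom outside $V_z^-$, Lemma 2 with the configurations interchanged gives $|u_i-u'_i|\lesssim\Gamma'_z(i)A_z\lesssim\Gamma_z'(i)A_z'$.
- For a network atom inside, Lemmas 1 and 2 give $|u_i-u_i^*|\lesssim A'_z$.
- For a detached atom the difference vanishes outside $V_z^-$ and is at most $M'_z$ inside.

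Thus $Y\lesssim W'_z$. Given the exterior, $\omega$ and $\omega'$ are independent, and the exterior bonds carry no further information on $S_z$. We use (B), and on the exceptional events the bound $Y\lesssim\mu^{-7}$. This gives

$$J_z\lesssim g\langle W_z\rangle+b\mu^{-13}.$$

Lemma 3, (8) and (10) now yield (5). ∎

**Proof of Theorem 1, upper bound.** Let $\pi$ be the Poisson distribution of the atoms in one cell. Let $\pi_c$ be $\pi$ weighted with the Boltzmann factor of the cavity term and normalized. For large $\zeta$ we have $\pi_c\le2\pi$.

Given all other cells, the distribution in the cell is $\pi_c$ times a factor in $[0,1]$, normalized. The factor equals one unless an atom of the cell overlaps another atom or belongs to a stretched pair. Under $\pi$, the relevant probabilities are as follows.

- An atom lies within unit distance of the cell boundary with probability at most $C\zeta/a$.
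- Two atoms of the cell overlap with probability at most $C\zeta^2/a^3$.
- A pair is stretched with probability at most $C\zeta a^2w$. Indeed, the partner must be one of at most $Ca^3$ atoms outside the cell, and each of these has a barrier shell of volume at most $Ca^2w$.

All three numbers are at most $C/\zeta$. Uniformly in the surroundings, the conditional distribution is therefore bounded by $4\pi$ and lies within $C/\zeta$ of $\pi_c$ in total variation. It depends on at most $11^3$ other cells.

Theorem 2.1 of Wu (2006) states the following. If the Dobrushin matrix of total variation influences between cells has spectral radius $\gamma<1$, then
$$(1-\gamma)\operatorname{Var}f\le\sum_{\rm cells}\langle\operatorname{Var}(f\mid\text{other cells})\rangle .$$
Here $\gamma\le C/\zeta\le1/2$, so (M) holds with $\Lambda=4a$.

A pair assigned to $z$ lies in a bounded number of cells, all contained in $B_z$. Stretching it costs a factor $e^{-\beta\epsilon}$. The third estimate above therefore gives (B) with $g\lesssim we^{-\beta\epsilon}$.

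A cell lacks a species with probability at most $8e^{-\zeta-\beta\epsilon_c}$. Unlike atoms in the same cell, or in cells sharing a face, are always bonded. So if all cells within $4\Lambda^2$ of $z$ contain both species, then $z$ is good and $V_z$ contains no detached atom. Hence $X\lesssim e^{-64\beta\epsilon}$, and we can take $b\lesssim e^{-64\beta\epsilon}$. Moreover $\langle N\rangle\lesssim n_s\lesssim\langle N_\alpha\rangle$, so that $D_\alpha\lesssim D$.

If $we^{\beta\epsilon}\le1$, the bound $D_\alpha\le D_0$ suffices. Otherwise $b/w^2\lesssim e^{-62\beta\epsilon}$, and (5) gives $D_\alpha/D_0\lesssim e^{-\beta\epsilon}/w$. ∎

**Proof of Theorem 1, lower bound.** In (1) we keep only the gradient with respect to atom $i$ itself, and regard this atom as inserted at a point $y$ into the configuration of the others. By cubic symmetry,

$$\langle N_\alpha\rangle D_\alpha\ge D_0\,\rho_\alpha\Big\langle\inf_F\int\sigma(y)|\nabla F(y)|^2\,dy\Big\rangle . \tag{14}$$

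Here $F(y)-y^1$ is periodic and $\sigma$ is the Boltzmann factor of the insertion. An insertion never raises the cavity energy. Outside the cores we thus have $\sigma(y)\ge e^{-\beta\epsilon k(y)}$, where $k(y)$ is the number of barrier shells containing $y$.

Consider two cells sharing a face, and a straight segment from a point of one to a point of the other. Call the segment *free* if it avoids the cores, never lies in two shells at once, and has length at most $aw$ inside shells. Along a free segment,
$$\int ds/\sigma\le3a(1+we^{\beta\epsilon}).$$

For Poisson distributed atoms, a given segment fails to be free with probability at most $C/\zeta$:

- It meets a core with probability at most $C\zeta/a^2$.
- Its mean length inside shells is at most $C\zeta w=Caw/\zeta$, and Markov's inequality applies.
- Each shell cuts it in at most two intervals. If two shells meet on the segment, an endpoint belonging to one lies in the closure of the other. The mean number of such coincidences is at most $C\zeta\cdot\zeta w/a=Cw$.

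Call the link between the two cells *open* if at least $7/8$ of the segments are free. For Poisson atoms a link is closed with probability at most $C/\zeta$, and this event depends on at most $12^3$ cells.

Among any $k$ links we can select at least $ck$ that depend on disjoint sets of cells. Since each conditional distribution is bounded by $4\pi$, the Gibbs distribution on any $j$ cells is at most $4^j$ times the Poisson distribution. Hence $k$ given links are all closed with Gibbs probability at most $(C/\zeta)^{ck}$.

Let $m$ and $m'$ be medians of $F$ in the two cells of an open link. At least $1/4$ of the segments have an increment of $F$ of modulus at least $|m-m'|$, so at least $1/8$ have this property and are free. We apply the Cauchy–Schwarz inequality along them. The mean arc length measure of a random segment has density at most $24/a^2$. Therefore

$$\int_{\text{two cells}}\sigma|\nabla F|^2\ge\frac{c\,a\,(m-m')^2}{1+we^{\beta\epsilon}} . \tag{15}$$

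It remains to sum over the links, which we do by a crossing argument of the kind used for random resistor networks (Grimmett and Kesten 1984). Let $n=L/a$. Take a layer of $n\times n$ cells, and regard it as a cylinder that is periodic in direction 1.

A self-avoiding dual path between the two rims crosses $k\ge n$ links, and there are at most $n3^k$ such paths. The probability that at least half of the links are closed on one of them is at most
$$n\sum_{k\ge n}6^k(C/\zeta)^{ck/2}\le\tfrac12$$
for large $\zeta$. Suppose that no such path exists.

Unroll the cylinder into a strip, choosing the medians so that they increase by $L$ per period. For any level $t$, the links joining $\{m\le t\}$ to $\{m>t\}$ separate the two ends of the strip. They therefore contain a dual crossing. Its projection contains a self-avoiding crossing of the cylinder, so at least $n/2$ of these links are open.

Integrating over $0\le t<L$ gives $\sum_{\rm open}|m-m'|\ge nL/2$ on the cylinder. There are at most $2n^2$ links, and hence $\sum_{\rm open}(m-m')^2\ge L^2/8$.

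We sum (15) over the $n$ layers and average. The bracket in (14) is then at least $cL^3/(1+we^{\beta\epsilon})$. Since $\langle N_\alpha\rangle\le4\rho_\alpha L^3$, the lower bound in (3) follows. ∎

We close with the limits of these results. They concern Brownian dynamics, whereas the simulations of silica used Newtonian dynamics, and the constants are too crude for a numerical comparison. The barrier liquid has a much higher coordination than silica, its cavity term refers to a fixed grid, and its high-temperature regime is not a mode-coupling power law.

For the BKS potential, inequality (4) is unconditional. We have not, however, proved (M), (B) or the temperature dependence of the defect concentrations for it. Simulations indicate that relaxation in this model involves correlated sequences of bond changes (Saksaengwijit and Heuer 2006). Whether the single-bond bound (5) is attained in a tetrahedral network remains open.
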